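\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\title{The Order of Growth of Saturation Numbers in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ssat}{\operatorname{ssat}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(Q_d,Q_m)$ be the least number of edges in a maximal $Q_m$-free subgraph of the hypercube $Q_d$. Morrison, Noel and Scott proved that $\sat(Q_d,Q_m)\leq(1+o(1))72m^22^d$ for fixed $m$, and asked whether the coefficient of $2^d$ must grow faster than linearly in $m$. We show that it does not: $\sat(Q_d,Q_m)=\Theta(m2^d)$, with absolute constants, for all $d\geq m\geq2$. For fixed $m\geq4$ and $d\to\infty$, we place $\sat(Q_d,Q_m)/2^d$ between $(\frac32+\sqrt2)(m-1)-o(1)$ and $3m+o(1)$.

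We also determine the semi-saturation numbers of $Q_2$ and $Q_3$ asymptotically. For $Q_2$ we show that the saturation and semi-saturation numbers are not asymptotically equal, which answers a question of Johnson and Pinto.
\end{abstract}

\section{Introduction}

The \emph{hypercube} $Q_d$ has vertex set $\F_2^d$, and its edges join vectors at Hamming distance one. A spanning subgraph $G$ of $Q_d$ is \emph{$(Q_d,Q_m)$-semi-saturated} if the addition of any missing edge of $Q_d$ creates a new copy of $Q_m$. If, moreover, $G$ contains no $Q_m$, then it is \emph{$(Q_d,Q_m)$-saturated}. We write $\ssat(Q_d,Q_m)$ and $\sat(Q_d,Q_m)$ for the least numbers of edges in such graphs, so that
\[\ssat(Q_d,Q_m)\leq\sat(Q_d,Q_m).\]
The corresponding problem in complete graphs goes back to Zykov~\cite{Zykov} and to Erd\H{o}s, Hajnal and Moon~\cite{EHM}.

Johnson and Pinto~\cite{JP} showed that, for fixed $m$, a saturated graph may contain a vanishing proportion of the edges of $Q_d$. They also proved that $\sat(Q_d,Q_2)<10\cdot2^d$, with $6$ in place of $10$ for infinitely many $d$, and that
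\[\left(\tfrac{m+1}2-o(1)\right)2^d\leq\ssat(Q_d,Q_m)\leq\left(m^2+\tfrac m2\right)2^d.\]
For general $m$, the best bounds on the saturation number that we know of are the following.

\begin{thm}[Morrison, Noel and Scott~\cite{MNS}]\label{old}
If $m\geq2$ is fixed and $d\to\infty$, then
\[(m-1-o(1))2^d\leq\sat(Q_d,Q_m)\leq(1+o(1))72m^22^d.\]
\end{thm}

Writing $c_m:=\liminf_{d\to\infty}\sat(Q_d,Q_m)/2^d$, they asked whether $c_m/m\to\infty$. Our first theorem gives a negative answer. It determines both saturation numbers up to an absolute constant factor, with no assumption that $d$ is large.

\begin{thm}\label{uniform}
For all $d\geq m\geq2$,
\[\tfrac12(m-1)2^d\leq\ssat(Q_d,Q_m)\leq\sat(Q_d,Q_m)\leq100(m-1)2^d.\]
\end{thm}

When $m$ is fixed and $d\to\infty$, an algebraic construction gives a much better constant.

\begin{thm}\label{upper}
For every fixed $m\geq2$ we have $\ssat(Q_d,Q_m)\leq(3(m-1)+o(1))2^d$. If $m\neq3$, then also
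\[\sat(Q_d,Q_m)\leq(3m+o(1))2^d.\]
\end{thm}

We complement this with a lower bound, which improves the one in Theorem~\ref{old} by a factor of almost three.

\begin{thm}\label{lower}
For every fixed $m\geq2$ we have $\ssat(Q_d,Q_m)\geq(\lambda_m-o(1))2^d$, where
\[\lambda_m:=\frac{3(m-1)}2+\min_{a\in\{1,2,\dots\}}\left(a+\frac{(m-1)^2}{2a}\right)\geq\left(\frac32+\sqrt2\right)(m-1).\]
\end{thm}

Thus $c_m/m$ lies between $2.914-o(1)$ and $3$ as $m\to\infty$. We have not been able to close this last gap of about three per cent. For semi-saturation the bounds do meet in the first two cases. Since $\lambda_2=3$ and $\lambda_3=6$,
\begin{equation}\label{exact}
\ssat(Q_d,Q_2)=(3+o(1))2^d\quad\text{and}\quad\ssat(Q_d,Q_3)=(6+o(1))2^d.
\end{equation}
The upper bounds in (\ref{exact}) were obtained in~\cite{JP} for $d$ of the form $m(2^t-1)$.

Johnson and Pinto asked whether $\sat(Q_d,Q_2)=\ssat(Q_d,Q_2)$ for large $d$ and, failing that, whether the two differ asymptotically (see also~\cite[Section~4.3]{MNS}). Together with (\ref{exact}), our last result settles both questions.

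\begin{thm}\label{separate}
$\sat(Q_d,Q_2)\geq\left(\frac72-o(1)\right)2^d$.
\end{thm}

Section~\ref{secUniform} reduces the upper bounds to the construction of objects that we call frames, and proves Theorem~\ref{uniform}. Section~\ref{secLarge} builds more efficient frames in large dimension and proves Theorem~\ref{upper}. Theorems~\ref{lower} and~\ref{separate} are proved in Section~\ref{secLower}, and Section~\ref{secOpen} lists some open problems.

\section{Minimum Saturation in the Hypercube}\label{secUniform}

\subsection{Preliminaries}

Throughout the paper, $m\geq2$ and $r:=m-1$. We write $e_i$ for the standard basis vector in direction $i$, and $\dens(S):=|S|/2^n$ for the \emph{density} of a set $S\subseteq V(Q_n)$. We use the standard fact that every copy of $Q_\ell$ in $Q_n$ is a \emph{subcube}, obtained by letting $\ell$ coordinates vary and fixing the others. In particular, a subcube of $Q_{n_1+n_2}=Q_{n_1}\times Q_{n_2}$ is a product of subcubes of the two factors.

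The \emph{level} of an edge is the number of ones in its end with fewer ones. Every copy of $Q_2$ has edges of both even and odd level.

\subsection{Definitions and Proof Outline}

As in~\cite{JP,MNS}, we look for a small set of vertices such that every edge avoiding this set completes a copy of $Q_m$. We then add the remaining edges greedily. Those papers divide the coordinates into at least $m$ parts and put a Hamming code in each. The resulting set has density of order $m^2/d$, which is the source of the quadratic bounds. We use only two parts, each of which supplies all $m-1$ of the additional directions needed by an edge in the other. The following definition records what a part has to provide.

\begin{defn}
Let $D\subseteq V(Q_n)$. An \emph{$(n,n')$-frame on $D$} is a triple $(H,F,\chi)$ with the following ingredients: a set $H\subseteq D$; a subgraph $F$ of $Q_n$ with vertex set $D$, every edge of which meets $H$; and sets $\chi(v)\subseteq E(Q_{n'})$ for $v\in D$, with $\chi(v)=\emptyset$ if $v\notin H$. We require two conditions.
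\begin{enumerate}[(F1)]
\item For every $u\in D\setminus H$ and $e\in E(Q_{n'})$, there is a subcube $Q\subseteq F$ of dimension $m-1$ containing $u$, such that $e\in\chi(v)$ for all $v\in V(Q)\setminus\{u\}$.
\item There are no subcubes $Q\subseteq F$ and $Q'\subseteq Q_{n'}$ with $\dim Q+\dim Q'=m$ such that $E(Q')\subseteq\chi(v)$ for all $v\in V(Q)$.
\end{enumerate}
A \emph{weak frame} is only required to satisfy (F1). The \emph{density} of a frame is $\dens(H)$. If $D$ is not mentioned, then $D=V(Q_n)$.
\end{defn}

Dimension zero is allowed in (F2), so the graph $F$ of a frame contains no $Q_m$. Note also that the union of frames on disjoint sets is a frame on the union of those sets, and likewise for weak frames.

\begin{lem}\label{glue}
Let $d=n_1+n_2$. If there are an $(n_1,n_2)$-frame and an $(n_2,n_1)$-frame, each of density at most $\rho$, then $\sat(Q_d,Q_m)\leq\frac32\rho d\,2^d$. If there are weak frames with these parameters, then the same bound holds for $\ssat(Q_d,Q_m)$.
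\end{lem}

\begin{lem}\label{cheap}
For all $n\geq2$ and $n'\geq1$, there is an $(n,n')$-frame of density at most $32r/(n-1)$.
\end{lem}

We first deduce the main theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{uniform}]
In a semi-saturated graph, a vertex either has degree $d$ or is incident with a missing edge, in which case it has degree at least $m-1$. This gives the lower bound.

If $d\leq200r$, then $Q_d$ itself has at most $100r2^d$ edges. Otherwise, take $n_1=\lfloor d/2\rfloor$ and $n_2=\lceil d/2\rceil$. Lemma~\ref{cheap} provides frames of density at most $64r/(d-3)$, and Lemma~\ref{glue} gives
\[\sat(Q_d,Q_m)\leq\frac{96rd}{d-3}\,2^d\leq100r2^d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{glue}]
Call the two frames $(H_1,F_1,\chi_1)$ and $(H_2,F_2,\chi_2)$, and let $S$ be the set of vertices $(x,y)$ of $Q_{n_1}\times Q_{n_2}$ with $x\in H_1$ or $y\in H_2$. The number of edges of $Q_d$ meeting $S$ is at most
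\begin{equation}\label{count}
\rho\left(n_1+\frac{n_2}2\right)2^d+\rho\left(n_2+\frac{n_1}2\right)2^d=\frac32\rho d\,2^d.
\end{equation}
Define a spanning subgraph $G$ of $Q_d$ by including an edge $(x,y)(x',y)$ if
\begin{enumerate}[(a)]
\item $y\notin H_2$ and $xx'\in E(F_1)$, or
\item $x,x'\notin H_1$ and $xx'\in\chi_2(y)$.
\end{enumerate}
Edges $(x,y)(x,y')$ are included by the same rules with the two factors exchanged. Every edge of $G$ meets $S$.

Consider an edge of $Q_d$ avoiding $S$, say $(x,y)(x,y')$. Let $Q\subseteq F_1$ be given by (F1) for the vertex $x$ and the edge $yy'$. Then $Q\times\{y\}$ and $Q\times\{y'\}$ lie in $G$ by (a), and $(v,y)(v,y')\in E(G)$ for all $v\in V(Q)\setminus\{x\}$ by (b). So our edge completes a copy of $Q_m$ in $G$. It follows that the edges of $Q_d$ meeting $S$ form a semi-saturated graph, which proves the statement about weak frames.

Now assume (F2), and suppose that $G$ contains an $m$-dimensional subcube $Q^1\times Q^2$. This subcube meets $S$, so by symmetry we may assume that $Q^1$ has a vertex $x\in H_1$. We claim that $Q^2$ avoids $H_2$. If $\dim Q^2\geq1$, then no edge of $\{x\}\times Q^2$ can arise from (a), and the claim follows from (b). If $Q^2$ is a single vertex $y$, then an edge $(x,y)(x',y)$ cannot arise from (b), and the claim follows from (a).

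Consequently $\chi_2$ is empty on $V(Q^2)$, and no edge of $Q^2$ lies in $F_2$. The edges of $Q^1\times Q^2$ in the first factor therefore all arise from (a), and those in the second factor all arise from (b). This says that $Q^1\subseteq F_1$ and $E(Q^2)\subseteq\chi_1(v)$ for every $v\in V(Q^1)$, contrary to (F2).

So $G$ is $Q_m$-free, and we may extend it to a maximal $Q_m$-free subgraph of $Q_d$. No edge avoiding $S$ can be added, so (\ref{count}) bounds the size of the result.
\end{proof}

\subsection{The Construction}

An \emph{$r$-partition} of $Q_n$ is a partition of its vertex set into \emph{cells}, each with a distinguished \emph{centre} $z$, such that for every vertex $v$ of the cell we have $\dist(v,z)\leq r$ and the smallest subcube containing $v$ and $z$ lies in the cell. A vertex is \emph{outer} if it is at distance exactly $r$ from the centre of its cell, and \emph{inner} otherwise.

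The next proof adapts the recursion by which Krivelevich, Sudakov and Vu~\cite{KSV} construct covering codes. A random code is used on most of the coordinates, and the vertices that it misses are treated inductively on the others.

\begin{claim}\label{cells}
For every $n\geq1$, there is an $r$-partition of $Q_n$ whose inner vertices have density at most $8r/n$.
\end{claim}

\begin{proof}
We use induction on $n$. If $n\leq8r$, then the partition into singletons will do. Otherwise let $n_2=\lceil n/4\rceil$ and $n_1=n-n_2$, and note that $n_1-2r+1>n/2$.

Form $Z\subseteq V(Q_{n_1})$ by selecting vertices independently with probability $p=3/\binom{n_1}r$, and fix a linear order on $V(Q_{n_1})$. Assign each vertex $v$ with $\dist(v,Z)\leq r$ to the first of its nearest points in $Z$. Suppose that $v$ is assigned to $z$ and that $v'$ lies on a shortest path from $v$ to $z$. For every $z'\in Z$,
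\[\dist(v',z')\geq\dist(v,z')-\dist(v,v')\geq\dist(v,z)-\dist(v,v')=\dist(v',z),\]
with equality only if $z'$ is also nearest to $v$. So $v'$ is assigned to $z$ as well, and the set $C_z$ of vertices assigned to $z$ is a valid cell.

In $Q_{n_1}\times Q_{n_2}$, use the cells $C_z\times\{w\}$ with centre $(z,w)$, for $z\in Z$ and $w\in V(Q_{n_2})$. For each unassigned $v$, partition $\{v\}\times Q_{n_2}$ using the inductive hypothesis. We have $\mathbb{P}(\dist(v,Z)>r)\leq(1-p)^{\binom{n_1}r}\leq e^{-3}$ and
\[\mathbb{P}(\dist(v,Z)<r)\leq p\sum_{i<r}\binom{n_1}i\leq3\sum_{j\geq1}\left(\frac r{n_1-r+1}\right)^j=\frac{3r}{n_1-2r+1}<\frac{6r}n.\]
The expected density of inner vertices is therefore at most $(6+32e^{-3})r/n<8r/n$.
\end{proof}

To obtain a frame we take two such partitions, one for each parity of the level. Parity conditions serve a similar purpose in~\cite{JP,MNS}.

\begin{proof}[Proof of Lemma~\ref{cheap}]
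Write $Q_n=Q_{n_0}\times Q_{n_1}$ with $n_0,n_1\geq(n-1)/2$, and partition each factor as in Claim~\ref{cells}. Let $H$ consist of the vertices $(v_0,v_1)$ for which $v_0$ or $v_1$ is inner. Then $\dens(H)\leq32r/(n-1)$.

For $i\in\{0,1\}$, put into $F$ every edge whose ends have the same outer $(1-i)$th component, and whose $i$th components lie in a common cell. An edge inside a cell has an inner end, so every edge of $F$ meets $H$. If $v_i$ is inner and $v_{1-i}$ is outer, let $\chi(v_0,v_1)$ be the set of edges of $Q_{n'}$ whose level is congruent to $i$ modulo $2$. In all other cases let $\chi(v_0,v_1)=\emptyset$.

For (F1), let $u_0$ and $u_1$ be outer and let $e$ have level congruent to $i$. Fix $u_{1-i}$, and let the $i$th component range over the subcube spanned by $u_i$ and the centre of its cell. This subcube has dimension $r$, and all of its vertices other than $u_i$ are inner, as required.

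For (F2), suppose that $Q$ and $Q'$ are as described there. No set $\chi(v)$ contains all the edges of a $Q_2$, so $\dim Q'\leq1$ and $\dim Q\geq r\geq1$. Say that $Q$ has an edge in the $i$th factor. One end of this edge has an inner $i$th component, and so it is incident with no edge of $F$ in the other factor. Hence $Q$ is the product of a subcube $Q^*$ of a single cell with an outer vertex of the other factor. Some vertex of $Q^*$ is at distance at least $\dim Q$ from the centre of this cell. It follows that $\dim Q=r$ and that $Q$ has a vertex $v\notin H$. But then $\dim Q'=1$ and $\chi(v)=\emptyset$, a contradiction.
\end{proof}

\section{Saturation in Large Dimension}\label{secLarge}

\subsection{Preliminaries}

We rely on two results from coding theory; see also~\cite{CHLL}.

\begin{thm}[Kabatyanskii and Panchenko~\cite{KP}]\label{KPthm}
As $n\to\infty$, the graph $Q_n$ has a dominating set of density $(1+o(1))/(n+1)$.
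\end{thm}

\begin{thm}[Preparata~\cite{Prep}]\label{Prepthm}
If $q\geq16$ is a power of $4$, then there is a set $P\subseteq V(Q_{q-1})$ of density $2/q^2$, any two elements of which are at distance at least $5$.
\end{thm}

The following notation comes from the usual concatenation method for covering codes (see~\cite{BL,CHLL,KP}). Let $N\geq2$ be a power of $2$, and consider a hypercube whose coordinates are indexed by $I\times\F_N$. We call $\{i\}\times\F_N$ the $i$th \emph{block}. For a vertex $v$, define $\pi(v)\in\F_2^I$ and $\sigma_i(v)\in\F_N$ by
\[\pi(v)_i:=\sum_{t\in\F_N}v_{(i,t)}\quad\text{and}\quad\sigma_i(v):=\sum_{t\in\F_N}v_{(i,t)}\,t.\]
Flipping the coordinate $(i,t)$ adds $e_i$ to $\pi(v)$ and $t$ to $\sigma_i(v)$, and does not affect the other $\sigma_j(v)$. For a uniformly random vertex $v$, the variables $\pi(v)$ and $\sigma_i(v)$, $i\in I$, are independent and uniform.

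Finally, we need an edge-colouring of the kind used by Alon, Krech and Szab\'o~\cite{AKS}.

\begin{lem}\label{colour}
If $m\neq3$, then the edges of any hypercube can be coloured with $[m]$ so that every subcube of dimension $s\leq m$ receives at least $s$ colours and, if $m\geq4$, every subcube of dimension $m-2$ receives at least $m-1$ colours.
\end{lem}

\begin{proof}
For an edge in direction $j$, let $L$ and $R$ count its ones before and after position $j$. In a subcube of dimension $s\geq2$, the edges in the second variable direction realise all pairs $(L,R)$ in a translate of $\{0,1\}\times\{0,\dots,s-2\}$.

If $m\neq4$, colour by $L+2R$ modulo $m$. A subcube of dimension $s\geq2$ then receives at least $\min\{m,2s-2\}$ colours, which suffices. If $m=4$, colour by $(L,R)\in\F_2^2$. A subcube of dimension at least $3$ receives all four colours. In a $Q_2$, the two pairs of parallel edges receive a row and a column of $\F_2^2$, and hence three colours in total.
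\end{proof}

\subsection{Definitions and Proof Outline}

We would like frames of density about $m/n$. Almost perfect packings of Hamming balls would be a natural source, but we know of no such packings of radius greater than two. We work instead with a weaker structure, which imposes conditions only on \emph{pairs} of directions.

\begin{defn}
A \emph{$(k,\varepsilon)$-system} in $Q_b$ consists of
\begin{itemize}
\item disjoint sets $X_1,\dots,X_k\subseteq V(Q_b)$, each of density at most $(1+\varepsilon)/b$;
\item a set $T(x)$ of directions for each $x\in X:=X_1\cup\dots\cup X_k$;
\item a set $Y\subseteq V(Q_b)$ of density at least $1-\varepsilon$, and directions $\kappa_1(y),\dots,\kappa_k(y)$ for each $y\in Y$.
\end{itemize}
We require that $x_a(y):=y+e_{\kappa_a(y)}$ lies in $X_a$ for all $y\in Y$ and $a\in[k]$, and that
\begin{equation}\label{compat}
\kappa_{a'}(y)\in T(x_a(y))\quad\text{if and only if}\quad a'\neq a.
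\end{equation}
\end{defn}

In particular, $\kappa_1(y),\dots,\kappa_k(y)$ are distinct. Preparata codes will give systems with $k=2$, and since (\ref{compat}) concerns only pairs, a product construction will extend this to every $k$.

\begin{lem}\label{systems}
For all $k\geq1$ and $\varepsilon>0$, there are positive integers $s$ and $B$ such that $Q_{sb'}$ has a $(k,\varepsilon)$-system for every $b'\geq B$.
\end{lem}

Replacing each direction by a large block turns a system into a frame on most of the cube.

\begin{lem}\label{lift}
Suppose that $Q_b$ has a $(k,\varepsilon)$-system, and let $N$ be a power of $2$ which is sufficiently large in terms of $b$, $k$ and $\varepsilon$. Then there is a set $D\subseteq V(Q_{bN})$ of density at least $1-2\varepsilon$ such that the following hold for every $n'$.
\begin{enumerate}[(i)]
\item If $k=m-1$, there is a weak $(bN,n')$-frame on $D$ of density at most $(1+2\varepsilon)k/(bN)$.
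\item If $k=m\neq3$, there is a $(bN,n')$-frame on $D$ of density at most $(1+2\varepsilon)k/(bN)$.
\end{enumerate}
\end{lem}

The vertices outside $D$ can then be handled by Lemma~\ref{cheap}.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $k=m-1$ for the first statement and $k=m$ for the second. Fix a small $\delta>0$, put $\varepsilon=\delta^2$, and take $s$ and $B\geq1/\varepsilon$ from Lemma~\ref{systems}. For large $n$, let $N$ be the power of $2$ with
\[B\leq\frac{(1-\delta)n}{sN}<2B,\]
and let $b'$ be the integer part of this fraction. Put $b=sb'$, $n_1=bN$ and $n_2=n-n_1$. Then $n_1\geq(1-\delta)(1-\varepsilon)n$ and $n_2\geq\delta n$. As $n\to\infty$, the number $b$ stays bounded and $N\to\infty$, so Lemma~\ref{lift} applies in $Q_{n_1}$.

In $Q_{n_1}\times Q_{n_2}$, place the frame or weak frame of Lemma~\ref{lift} on $D\times\{w\}$ for every $w\in V(Q_{n_2})$. Place the frame of Lemma~\ref{cheap} on $\{v\}\times Q_{n_2}$ for every $v\notin D$. These sets partition $V(Q_n)$. For any $n'$, we obtain an $(n,n')$-frame (a weak one if $k=m-1$) of density at most
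\[\frac{(1+2\varepsilon)k}{n_1}+2\varepsilon\cdot\frac{32r}{n_2-1}\leq\frac{k+O(m\delta)}n.\]
Now apply Lemma~\ref{glue} with parts of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. This gives the bound $(3k+O(m\delta))2^d$ for all large $d$, and $\delta$ was arbitrary.
\end{proof}

\subsection{The Construction of Systems}

Almost every vertex is at distance two from a Preparata code, and so has two neighbours at distance one from the code. These neighbours play symmetric roles. The point of the next claim is to break that symmetry consistently.

\begin{claim}\label{pair}
Let $q\geq16$ be a power of $4$ and let $p=q(q-1)$. Then $Q_p$ has a $(2,3/q)$-system in which $X_1$ and $X_2$ have density at most $1/p$.
\end{claim}

\begin{proof}
Index the coordinates by $\F_q^*\times\F_q$, and take $P\subseteq\F_2^{\F_q^*}$ from Theorem~\ref{Prepthm}. For $\alpha\in\F_q^*$, define
\[\varphi_\alpha(v):=\sum_{\beta\in\F_q^*}(\alpha+\beta)^2\sigma_\beta(v)\quad\text{and}\quad\psi_\alpha(v):=\sum_{\beta\in\F_q^*}(\alpha+\beta)\sigma_\beta(v).\]
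These are linearly independent forms in the $\sigma_\beta$, and neither depends on block $\alpha$. Fix an $\F_2$-linear map $\eta:\F_q\to\F_2$ with $\eta(1)=1$. For $a\in\{1,2\}$, let $X_a$ be the set of vertices $x$ for which there is an $\alpha$ with
\[\pi(x)+e_\alpha\in P,\qquad\varphi_\alpha(x)=\alpha,\qquad\eta(\psi_\alpha(x))\equiv a\pmod2.\]
Such an $\alpha$ is unique by the distance property of $P$, and we let $T(x)$ be block $\alpha$. The sets $X_1$ and $X_2$ are disjoint, and each has density
\[\frac{2(q-1)}{q^2}\cdot\frac1q\cdot\frac12\leq\frac1p.\]

Let $Y$ be the set of vertices $y$ with $\dist(\pi(y),P)=2$. Its density is $\binom{q-1}2\cdot2/q^2\geq1-3/q$. Given $y\in Y$, write $\pi(y)=z+e_\alpha+e_\beta$ with $z\in P$. There is a unique direction $j$ in block $\beta$ such that $x:=y+e_j$ satisfies $\varphi_\alpha(x)=\alpha$. Likewise, there is a unique $j'$ in block $\alpha$ such that $x':=y+e_{j'}$ satisfies $\varphi_\beta(x')=\beta$. Both $x$ and $x'$ lie in $X_1\cup X_2$. Moreover, $T(x)$ contains $j'$ but not $j$, and $T(x')$ contains $j$ but not $j'$.

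It remains to show that $x$ and $x'$ lie in different classes. Let $w=y+e_j+e_{j'}$ and $\Sigma=\sum_{\gamma\in\F_q^*}\sigma_\gamma(w)$. The forms $\varphi_\alpha,\psi_\alpha$ agree at $w$ and $x$, and the forms $\varphi_\beta,\psi_\beta$ agree at $w$ and $x'$. As the characteristic is $2$,
\[\alpha+\beta=\varphi_\alpha(w)+\varphi_\beta(w)=(\alpha+\beta)^2\Sigma.\]
Hence $\psi_\alpha(x)+\psi_\beta(x')=(\alpha+\beta)\Sigma=1$, and we are done since $\eta(1)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{systems}]
Take $q$ large, and denote the system of Claim~\ref{pair} in $Q_p$ by $X_1',X_2',T',Y',\kappa_1',\kappa_2'$, with the directions relabelled as $[p]$. Let $s=(p+1)^k$ and $b=sb'$. For large $b'$, Theorem~\ref{KPthm} gives a dominating set $C$ of $Q_{b'-1}$ of density at most $(1+\varepsilon/2)/b'$.

Index the coordinates of $Q_b$ by the tuples
\[\kappa=(\kappa^0,\kappa^1,\dots,\kappa^k)\in\{0,\dots,b'-1\}\times\{0,\dots,p\}^k.\]
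Define linear maps $\rho_0:\F_2^b\to\F_2^{b'-1}$ and $\rho_1,\dots,\rho_k:\F_2^b\to\F_2^p$ by $\rho_l(e_\kappa)=e_{\kappa^l}$, with the convention that $e_0=0$. The tuples with a single non-zero entry show that $(\rho_0,\dots,\rho_k)$ is surjective. So the $k+1$ images of a random vertex are independent and uniform. Set
\begin{align*}
X_a&:=\{x:\rho_0(x)\in C,\ \rho_a(x)\in X_2',\text{ and }\rho_l(x)\in X_1'\text{ for all }l\in[k]\setminus\{a\}\},\\
T(x)&:=\{\kappa:\kappa^l\in T'(\rho_l(x))\text{ for some }l\in[k]\},\\
Y&:=\{y:\rho_l(y)\in Y'\text{ for all }l\in[k]\}.
\end{align*}
The sets $X_a$ are disjoint. If $q$ is large enough, then
\[\dens(X_a)\leq\frac{(1+\varepsilon/2)(1+1/p)^k}b\leq\frac{1+\varepsilon}b\quad\text{and}\quad\dens(Y)\geq1-\frac{3k}q\geq1-\varepsilon.\]

For $y\in Y$, define the tuple $\kappa_a(y)$ as follows. Its $0$th entry is an index $i\in\{0,\dots,b'-1\}$ with $\rho_0(y)+e_i\in C$. Its $a$th entry is $\kappa_2'(\rho_a(y))$, and its $l$th entry is $\kappa_1'(\rho_l(y))$ for $l\in[k]\setminus\{a\}$. Then $x_a(y)\in X_a$. Applying (\ref{compat}) in each of the $k$ copies of $Q_p$ shows that $\kappa_a(y)\notin T(x_a(y))$. If $a'\neq a$, then applying it in copy $a'$ shows that $\kappa_{a'}(y)\in T(x_a(y))$.
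\end{proof}

\subsection{From Systems to Frames}

This subsection is devoted to the proof of Lemma~\ref{lift}. Index the coordinates of $Q_{bN}$ by $[b]\times\F_N$. For each $x\in X$, choose $\gamma_x\in\F_N$ independently and uniformly at random, and put
\[f_x(v):=\gamma_x+\sum_{\kappa\notin T(x)}\sigma_\kappa(v)\quad\text{and}\quad Z(v):=\{x\in X:f_x(v)=0\}.\]
Let $u$ be a vertex with $y:=\pi(u)\in Y$. For $a\in[k]$ and $J\subseteq[k]$, define
\[j_a:=\bigl(\kappa_a(y),f_{x_a(y)}(u)\bigr)\quad\text{and}\quad u_J:=u+\sum_{a\in J}e_{j_a}.\]
By (\ref{compat}),
\begin{equation}\label{values}
f_{x_a(y)}(u_J)=\begin{cases}0&\text{if }a\in J,\\ f_{x_a(y)}(u)&\text{if }a\notin J.\end{cases}
\end{equation}
We call $u$ \emph{regular} if
\begin{enumerate}[(R1)]
\item $Z(u_J)=\{x_a(y):a\in J\}$ for every $J\subseteq[k]$, and
\item for every $a\in[k]$, there are no four distinct elements $x\in X$ whose values $f_x(u_{\{a\}})$ sum to zero.
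\end{enumerate}
Given $u$, the vertex $u_J$ depends only on the variables $\gamma_{x_a(y)}$ with $a\in J$. So $u$ fails to be regular with probability at most $(2^k|X|+k|X|^4)/N$, which is at most $\varepsilon$ for large $N$. Fix a choice of the $\gamma_x$ for which the regular vertices have density at least $1-2\varepsilon$.

Let $F^*$ be the union of the $k$-dimensional subcubes $\{u_J:J\subseteq[k]\}$ over all regular $u$, and let $D$ be its vertex set. The \emph{rank} of $v\in D$ is $|Z(v)|$, and its \emph{type} is $\tau(v):=\{a:Z(v)\cap X_a\neq\emptyset\}$. By (R1), $u_J$ has rank $|J|$ and type $J$. Let $H$ be the set of vertices of $D$ of positive rank. Then $D\setminus H$ is the set of regular vertices, and every edge of $F^*$ meets $H$. We record three properties.

\begin{obs}\label{rank1}
If $v\in D$ and $Z(v)=\{x\}$, then $\pi(v)=x$ and $T(x)\neq[b]$.
\end{obs}

\begin{obs}\label{rank2}
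If $v=u_J$ with $u$ regular and $|J|\geq2$, then $y(v):=\pi(u)$ is determined by any two elements of $Z(v)$. In particular, two vertices of rank at least $2$ which are adjacent in $F^*$ have the same value of $y(\cdot)$.
\end{obs}

To see this, note that $x_a(y)$ and $x_{a'}(y)$ differ in exactly the two directions $\kappa_a(y)$ and $\kappa_{a'}(y)$. Of these, only $\kappa_a(y)$ lies outside $T(x_a(y))$, so we can recover $y$. The third property follows from (\ref{values}).

\begin{obs}\label{edges}
Every edge of $F^*$ can be written as $vw$, where $Z(w)=Z(v)\cup\{x\}$ and $x=x_a(y)$ for some $y\in Y$ and $a\notin\tau(v)$. Its direction is $(\kappa_a(y),f_x(v))$, and $\kappa_a(y)\notin T(x)$. If $w$ has rank at least $2$, then $y=y(w)$.
\end{obs}

By Observation~\ref{rank1}, the vertices of rank $1$ have density at most $\dens(X)/N$. A vertex of larger rank is a common zero of two functions $f_{x_a(y)}$ and $f_{x_{a'}(y)}$, whose linear parts are independent by (\ref{compat}). Thus, for large $N$,
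\[\dens(H)\leq\frac{(1+\varepsilon)k}{bN}+\frac{|X|^2}{N^2}\leq\frac{(1+2\varepsilon)k}{bN}.\]
If $k=m-1$, then we get a weak frame by taking $F=F^*$ and $\chi(v)=E(Q_{n'})$ for all $v\in H$. This proves part (i). For part (ii) we need to understand the subcubes of $F^*$.

\begin{claim}\label{types}
Let $Q\subseteq F^*$ be a subcube of dimension $\ell$ with $V(Q)\subseteq H$, and let $J$ be the union of the types of its vertices. Then either $|J|\geq\ell+1$, or $\ell=2$ and $Q$ has a vertex of rank $2$.
\end{claim}

\begin{proof}
Let $v$ be a vertex of least rank in $Q$, and let $w_1,\dots,w_\ell$ be its neighbours in $Q$. These have rank at least $2$. Observation~\ref{edges} gives the following.
\begin{quote}
$(*)$ If $i\neq j$ and $y(w_i)=y(w_j)$, then $\tau(w_i)\neq\tau(w_j)$, and the directions of $vw_i$ and $vw_j$ lie in different blocks.
\end{quote}
So if all of the $y(w_i)$ are equal, then $|J|\geq|\tau(v)|+\ell\geq\ell+1$. We may therefore assume that $\ell\geq2$ and $y(w_1)\neq y(w_2)$. By Observation~\ref{rank2}, the vertex $v$ has rank $1$.

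Consider any $i,j$ with $y(w_i)\neq y(w_j)$, and let $v'$ be the fourth vertex of the square through $w_i,v,w_j$. By Observation~\ref{rank2}, $v'$ does not have rank $3$, so it has rank $1$. Furthermore $Z(v')=Z(v)$, since otherwise $Z(w_i)=Z(v)\cup Z(v')=Z(w_j)$. Observation~\ref{rank1} now gives $\pi(v')=\pi(v)$, so the directions of $vw_i$ and $vw_j$ lie in the same block.

Each $y(w_i)$ differs from $y(w_1)$ or from $y(w_2)$. Hence all the directions of $Q$ lie in a single block $\kappa$. By $(*)$, the $y(w_i)$ are then pairwise distinct, and so every vertex of $Q$ at distance two from $v$ has rank $1$.

Suppose that $\ell\geq3$, and let $(\kappa,t_1),(\kappa,t_2),(\kappa,t_3)$ be three directions of $Q$. By Observation~\ref{edges}, there are $x^1,x^2,x^3\in X$ with $f_{x^i}(v)=t_i$. The vertex $w$ obtained from $v$ by flipping all three coordinates is adjacent to a vertex of rank $1$, and so has rank $2$. Applied to this edge, Observation~\ref{edges} gives $x^4\in Z(w)$ with $\kappa\notin T(x^4)$. Thus $f_{x^4}(v)=t_1+t_2+t_3$. The four values $f_{x^i}(v)$ are distinct and sum to zero, which contradicts (R2). Therefore $\ell=2$, and $w_1$ has rank $2$.
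\end{proof}

\begin{proof}[Proof of Lemma~\ref{lift}(ii)]
Let $k=m\neq3$. Obtain $F$ from $F^*$ by deleting every edge incident with a vertex of rank $m$. Colour $E(Q_{n'})$ as in Lemma~\ref{colour}. For $v\in H$, let $\chi(v)$ be the set of edges whose colour is \emph{not} in $\tau(v)$.

If $u$ is regular and $e$ has colour $a$, then the subcube $\{u_J:J\subseteq[m]\setminus\{a\}\}$ satisfies (F1).

Suppose that $Q$ and $Q'$ violate (F2), and let $\ell=\dim Q$. First assume that $Q$ contains a regular vertex $u$. Then $\chi(u)=\emptyset$, so $\ell=m$. The only neighbours of $u$ in $F$ are $u_{\{1\}},\dots,u_{\{m\}}$. Hence $Q$ contains $u_{[m]}$, which is impossible since this vertex is isolated in $F$.

So $V(Q)\subseteq H$. With $J$ as in Claim~\ref{types}, the subcube $Q'$ has dimension $m-\ell$ and receives at most $m-|J|$ colours. If $|J|\geq\ell+1$, then this contradicts Lemma~\ref{colour}. Otherwise $\ell=2$ and $Q$ has a vertex of rank $2$. This vertex is not isolated in $F$, so $m\neq2$ and therefore $m\geq4$. Now $Q'$ has dimension $m-2$ and receives at most $m-2$ colours, which again contradicts Lemma~\ref{colour}.
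\end{proof}

\section{Lower Bounds}\label{secLower}

\subsection{Semi-saturation}

Like Johnson and Pinto~\cite{JP}, we count paths of length three joining the ends of missing edges. The gain comes from the fact that the middle edge of such a path almost always joins two vertices of large degree.

Fix $m$, and let $G$ be a $(Q_d,Q_m)$-semi-saturated graph with $|E(G)|\leq100r2^d$. By Theorem~\ref{uniform}, it is enough to consider such graphs. Call a vertex \emph{heavy} if its degree in $G$ exceeds $\sqrt d$, and \emph{light} otherwise. There are $o(2^d)$ heavy vertices. For a heavy vertex $x$, let $A(x)$ and $B(x)$ be the sets of directions of the edges of $G$ from $x$ to light and to heavy vertices, respectively. Put $\alpha_x=|A(x)|/d$ and $\beta_x=|B(x)|/d$. Then $\alpha_x+\beta_x\leq1$ and
\begin{equation}\label{cost}
|E(G)|\geq\sum_{x\text{ heavy}}\left(|A(x)|+\tfrac12|B(x)|\right).
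\end{equation}
A \emph{detour from $u$} is a path $u,\ u+e_i,\ u+e_i+e_j,\ u+e_j$ in $G$, with $i\neq j$, whose ends are light. It is \emph{rich} if both of its internal vertices are heavy.

\begin{claim}\label{rich}
There is $\delta=\delta(d)>0$, tending to $0$, such that all but $\delta2^d$ vertices $u$ are light and have at least $(r-\delta)d$ rich detours from $u$.
\end{claim}

\begin{proof}
For all but $o(d2^d)$ of the pairs $(u,j)$, the vertices $u$ and $u+e_j$ are light and non-adjacent in $G$. For each such pair, the copy of $Q_m$ created by adding the missing edge provides $r$ detours from $u$ to $u+e_j$. An ordered edge of $G$ with a light end is the middle edge of at most $\sqrt d$ detours. So at most $2\sqrt d\,|E(G)|=o(d2^d)$ detours are not rich. The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For a light vertex $u$, let $\Gamma(u)$ be its set of heavy neighbours in $G$, and define
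\[c(u):=\sum_{x\in\Gamma(u)}\left(1+\frac{\beta_x}{2\alpha_x}\right).\]
A heavy vertex $x$ belongs to exactly $|A(x)|$ of the sets $\Gamma(u)$. So (\ref{cost}) gives $|E(G)|\geq\sum_uc(u)$.

Let $u$ be as in Claim~\ref{rich}, and put $k=|\Gamma(u)|$ and $S=\sum_{x\in\Gamma(u)}\beta_x$. There are at most $Sd$ rich detours from $u$, and $\beta_x<1$ for each $x\in\Gamma(u)$. Hence $r-\delta\leq S<k$, and in particular $k\geq r$ for large $d$. Using $\alpha_x\leq1-\beta_x$ and the convexity of $\beta/(1-\beta)$, we get
\[c(u)\geq k+\frac{kS}{2(k-S)}\geq k+\frac{k(r-\delta)}{2(k-r+\delta)}.\]
If $k=r$, then the right side tends to infinity with $d$. If $k=r+a$ with $a\geq1$, then it is at least
\[(1-o(1))\left(r+a+\frac{(r+a)r}{2a}\right)=(1-o(1))\left(\frac{3r}2+a+\frac{r^2}{2a}\right),\]
uniformly in $a$. Thus $c(u)\geq\lambda_m-o(1)$ for all but $o(2^d)$ vertices, which proves the bound. The inequality $\lambda_m\geq(\frac32+\sqrt2)r$ follows from $a+r^2/(2a)\geq\sqrt2\,r$.
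\end{proof}

\subsection{Saturation for Squares}

\begin{proof}[Proof of Theorem~\ref{separate}]
Keep the notation above, with $m=2$, and assume in addition that $G$ contains no $Q_2$. Let $E^*$ be the set of edges of $G$ with two heavy ends. For $xy\in E^*$, define
\[t_{xy}:=\frac{|A(x)\cap A(y)|}d,\qquad h_{xy}:=\frac1{\beta_x}+\frac1{\beta_y},\qquad z_{xy}:=\frac{|B(x)\cap B(y)|}d\,h_{xy}.\]
Note that $0\leq z_{xy}\leq2$. We first estimate three sums over $E^*$.

The edge $xy$ is the middle edge of $2dt_{xy}$ rich detours. So Claim~\ref{rich} gives
\begin{equation}\label{sumt}
\sum_{E^*}t_{xy}\geq\left(\tfrac12-o(1)\right)2^d.
\end{equation}
Sharing each term of (\ref{cost}) equally among the edges of $E^*$ at $x$, we obtain
\begin{equation}\label{sumcost}
|E(G)|\geq\sum_{E^*}\left(1+\frac{\alpha_x}{\beta_x}+\frac{\alpha_y}{\beta_y}\right)\geq\sum_{E^*}(1+t_{xy}h_{xy}).
\end{equation}
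If $i,j\in B(x)$ are distinct, then we cannot have both $i\in B(x+e_j)$ and $j\in B(x+e_i)$, since $G$ has no $Q_2$. Hence $\sum_{j\in B(x)}|B(x)\cap B(x+e_j)|\leq\binom{|B(x)|+1}2$. Dividing by $|B(x)|$ and summing over the heavy vertices with $B(x)\neq\emptyset$ yields
\begin{equation}\label{sumz}
\sum_{E^*}(z_{xy}-1)\leq o(2^d).
\end{equation}

Now fix an edge $xy\in E^*$ and omit the subscripts on $t,h,z$. The set $A(x)\cap A(y)$ is disjoint from $B(x)\cup B(y)$, and $\beta_x+\beta_y\geq4/h$. Therefore
\[t\leq1-\beta_x-\beta_y+\frac zh\leq1-\frac{4-z}h.\]
In particular $t<1$ and $h\geq(4-z)/(1-t)$. We claim that
\begin{equation}\label{local}
1+th+\frac9{16}(z-1)\geq1+\frac{(4-z)t}{1-t}+\frac9{16}(z-1)\geq7t.
\end{equation}
The middle expression is affine in $z$, so it suffices to check $z=0$ and $z=2$. For $a,b>0$, the Cauchy--Schwarz inequality gives $a+bt/(1-t)\geq(\sqrt a+\sqrt b)^2t$. The two cases correspond to $(a,b)=(\frac7{16},4)$ and $(a,b)=(\frac{25}{16},2)$, and in both of them $(\sqrt a+\sqrt b)^2>7$. This proves (\ref{local}).

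Summing (\ref{local}) over $E^*$ and applying (\ref{sumt}), (\ref{sumcost}) and (\ref{sumz}), we conclude that $|E(G)|\geq(\frac72-o(1))2^d$.
\end{proof}

\section{Open Problems}\label{secOpen}

\subsection{Minimum Saturation}

The order of magnitude of $\sat(Q_d,Q_m)$ is now known for all $d\geq m\geq2$, but the leading constant is not.

\begin{ques}
Does $c_m/m\to3$ as $m\to\infty$?
\end{ques}

The question from~\cite{MNS} of whether $\sat(Q_d,Q_m)/2^d$ converges for fixed $m$ also remains open. For $m\geq4$, all of its limit points lie in $[\lambda_m,3m]$, and for $m=2$ they lie in $[\frac72,6]$. The case $m=3$ is missing from the second part of Theorem~\ref{upper} because of the exceptional squares in Claim~\ref{types}. In that case our upper bound is the one from Theorem~\ref{uniform}.

\begin{ques}
Is $\sat(Q_d,Q_3)\leq(9+o(1))2^d$?
\end{ques}

\subsection{Semi-saturation}

In view of (\ref{exact}), one may ask whether the first part of Theorem~\ref{upper} is always sharp.

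\begin{ques}
Is $\ssat(Q_d,Q_m)=(3(m-1)+o(1))2^d$ for every fixed $m\geq2$?
\end{ques}

The first open case is $m=4$, where our bounds on the constant are $35/4$ and $9$. A positive answer would determine $\sat(Q_d,Q_m)/2^d$ to within an additive error of $3+o(1)$ for every $m\geq4$.

\end{document}
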